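\documentclass[prd,amsmath,amssymb,onecolumn,floatfix]{revtex4}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\begin{document}

\title{Strong decays of charmed baryons in closed form
and the structure of $\Lambda_c(2880)^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two branching ratios of $\Lambda_c(2880)^+$ are now measured. We derive
closed $^3P_0$ amplitudes for charmed baryons in every oscillator shell
and apply them to an arbitrary superposition of the five D-wave
$\Lambda_c$ states with $J^P=\frac52^+$. Within this model the data
exclude every pure state, every mixture produced by spin-independent
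forces, and the previously proposed mixture of light spins $j=2$ and
$j=3$. The probability that the light quarks have total spin 1 must be
at least $0.15$ times that of the $\lambda\lambda$ configuration. Mixing
of two states with the same $j=2$ cancels the large P-wave
$\Sigma_c(2520)\pi$ amplitude at an angle near $25^\circ$, almost
independently of the oscillator scale. A state which is $74\%$
$\lambda\lambda$, $24\%$ $\rho\lambda$ and $2\%$ $\rho\rho$ fits both
ratios. Its two-body width, which is not fitted, is $6.3$ MeV.
\end{abstract}

\maketitle

\section{Introduction}

Babar, Belle and LHCb have made $\Lambda_c(2880)^+$ one of the best
measured excited charmed baryons \cite{babar,belle07,lhcb17,belle24}. Its
spin is $\frac52$, and we adopt the positive parity listed in
Ref.~\cite{PDG}. Table~\ref{data} gives its decay data. We write
$\Sigma_c$ for $\Sigma_c(2455)$ and $\Sigma_c^*$ for $\Sigma_c(2520)$.

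\begin{table}[htb]
\caption{Decay data of $\Lambda_c(2880)^+$. The denominator of $\cD$
contains two of the three charge modes.\label{data}}
\begin{tabular}{l|c}\hline
Total width \cite{PDG} & $5.6^{+0.8}_{-0.6}$ MeV\\
$\cR=\Gamma(\Sigma_c^*\pi)/\Gamma(\Sigma_c\pi)$ \cite{belle07}
 & $0.225\pm0.062\pm0.025$\\
$\cD=\Gamma(D^0p)/[\Gamma(\Sigma_c^0\pi^+)+\Gamma(\Sigma_c^{++}\pi^-)]$
 \cite{belle24} & $0.75\pm0.03\pm0.07$\\ \hline
\end{tabular}
\end{table}

Chen, Chen, Liu, Deng and Zhu \cite{chen} computed the $^3P_0$ widths of
charmed baryons up to the D wave, one configuration at a time. They
identified $\Lambda_c(2880)^+$ with $\check\Lambda^2_{c3}(\frac52^+)$,
whose light quarks carry angular momentum $j=3$. This state has no P-wave
decay, so $\cR$ is small. The later studies \cite{nagahiro,guo} favor it
for the same reason. However, a spectator rule forbids its decay to
$D^0p$, as we recall in Sec.~\ref{model}. The $\lambda\lambda$ state does
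decay to $D^0p$ \cite{zhong}, but it gives $\cR\simeq3.3$ \cite{yao},
$14$ \cite{recent} or $89$ \cite{chen}. Cheng and Chua proposed a mixture
of these two states \cite{cheng}. Other authors have questioned the
measured ratio \cite{yao} or the parity \cite{gong}. We know of no
published quark model state that reproduces both $\cR$ and $\cD$.

In this work we treat all superpositions of D-wave states at once. General
oscillator formulas for the $^3P_0$ model exist as multiple sums
\cite{roberts}. For ground state final hadrons we obtain a much shorter
expression, valid in every shell. It leads to an inequality which any
superposition must satisfy, and to a state which fits both ratios.

Section~\ref{notation} fixes the notation, and Sec.~\ref{model} reduces
the model to a one-quark operator. The amplitudes and the inequality are
derived in Sec.~\ref{decays} and evaluated in Sec.~\ref{numerical}. Tests
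and limitations are discussed in Sec.~\ref{discussion}. The Appendix
contains the integrations.

\section{Notations and conventions\label{notation}}

The light quarks 1 and 2 have mass $m$, and the charm quark 3 has mass
$M$. The Jacobi momenta are
\begin{equation}
\bp_\rho=\frac{\bp_1-\bp_2}{\sqrt2},\qquad
\bp_\lambda=\sqrt{\frac32}\,\frac{M(\bp_1+\bp_2)-2m\bp_3}{2m+M}.
\end{equation}
We put $\bp_i=\alpha_i(\ba_i+\ba_i^\dagger)/\sqrt2$ for $i=\rho,\lambda$.
An orbital state of the $N$th shell is
$\mathcal P(\ba_\rho^\dagger,\ba_\lambda^\dagger)|0\rangle$, where
$\mathcal P$ is a homogeneous polynomial of degree $N$. The states with
total orbital angular momentum $L=l_\rho+l_\lambda=N$ have
\begin{equation}
\mathcal P=\frac{e\cdot(\ba_\rho^\dagger)^{l_\rho}
(\ba_\lambda^\dagger)^{l_\lambda}}{\sqrt{l_\rho!\,l_\lambda!}},
\label{stretched}
\end{equation}
where $e$ is a symmetric traceless tensor of rank $L$ and unit norm, and
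the dot denotes contraction.

The spin $S$ of the light pair couples with $L$ to $j$, and $j$ couples
with the charm spin to $J$. For a $\Lambda_c$ the Pauli principle requires
$S=0$ for even $l_\rho$ and $S=1$ for odd $l_\rho$. The opposite holds for
a $\Sigma_c$. When $j=L$ we fix the phase of the spin-angle functions by
\begin{equation}
|L,S=1,j=L\rangle=\frac{\bs_1\cdot\bL}{\sqrt{L(L+1)}}\,|L,S=0,j=L\rangle .
\label{phase}
\end{equation}

The shell $N=2$ contains exactly five $\Lambda_c$ states with
$J^P=\frac52^+$. Table~\ref{states} lists them, with the names used in
Ref.~\cite{chen} and the symbols for their coefficients in a normalized
superposition. The probability of $S=1$ is
\begin{equation}
W=|y|^2+|y_1|^2+|y_3|^2 .
\end{equation}

\begin{table}[htb]
\caption{The D-wave $\Lambda_c$ states with
$J^P=\frac52^+$.\label{states}}
\begin{tabular}{c||c|c|ccc|c}\hline
State & Mode & $(l_\rho,l_\lambda)$ & $L$ & $S$ & $j$ & Coefficient\\
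\hline\hline
$\Lambda_{c2}$ & $\lambda\lambda$ & $(0,2)$ & 2 & 0 & 2 & $x$\\
$\hat\Lambda_{c2}$ & $\rho\rho$ & $(2,0)$ & 2 & 0 & 2 & $z$\\
$\check\Lambda^2_{c2}$ & $\rho\lambda$ & $(1,1)$ & 2 & 1 & 2 & $y$\\
$\check\Lambda^1_{c2}$ & $\rho\lambda$ & $(1,1)$ & 1 & 1 & 2 & $y_1$\\
$\check\Lambda^2_{c3}$ & $\rho\lambda$ & $(1,1)$ & 2 & 1 & 3 & $y_3$\\
\hline
\end{tabular}
\end{table}

\section{The $^3P_0$ model in one-quark form\label{model}}

The pair creation operator \cite{micu} is
\begin{equation}
T=-3\gamma\sum_n\langle1\,n;1\,{-n}|0\,0\rangle\int d^3k\;
\mathcal Y_1^n(\bk)\,\chi_{1,-n}\,\varphi_0\,\omega_0\,
b^\dagger(\bk)\,d^\dagger(-\bk).
\end{equation}
Here $\mathcal Y_1^n$ is a solid harmonic, $\chi$ is the spin triplet, and
$\varphi_0$ and $\omega_0$ are the normalized flavor and color singlets.
Consider $A\to BC$, where $B$ is a ground state baryon and $C$ is a
pseudoscalar meson of momentum $\bq$. For states normalized to
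$\delta$ functions, the width is $8\pi^2qE_BE_C/M_A$ times the squared
amplitude, summed over final spins and averaged over initial spins and
directions.

Let the quark which enters the meson have momentum $\bk$. The created
quark then has momentum $\bk-\bq$. Up to a phase, the spin function of the
pair is $\bs\cdot(\bk-\bq)/\sqrt{4\pi}$ acting on a singlet. Projection on
the meson spin singlet gives a factor $\frac12$. The color overlap
$\frac13$ cancels the 3 in $T$, and $\varphi_0$ gives $1/\sqrt3$. The
amplitude for one quark is therefore $\gamma\,\bs\cdot\bV/(4\sqrt{3\pi})$,
with
\begin{equation}
\bV=\int d^3p_\rho\,d^3p_\lambda\;\psi_B(\bp_i-h_i\bq)\,
\psi_C(\bk-\mu\bq)\,(\bk-\bq)\,\psi_A(\bp_i),
\qquad \bk=\sum_ig_i\bp_i ,
\label{V}
\end{equation}
and $\psi_C(\bk)=(R^2/\pi)^{3/4}e^{-R^2k^2/2}$. Momentum conservation
fixes the constants. In the order $(\rho,\lambda)$ they are
\begin{align}
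\text{pion emission:}&\quad g=\Big(\frac1{\sqrt2},\frac1{\sqrt6}\Big),\quad
h=\Big(\frac1{\sqrt2},\sqrt{\frac32}\frac{M}{2m+M}\Big),\quad
\mu=\frac12;\\
DN\text{ channel:}&\quad g=h=\Big(0,-\sqrt{\frac23}\Big),\quad
\mu=\frac{M}{M+m}.
\end{align}

Pion emission has a further flavor factor $\tau_1^a/\sqrt2$ and a factor 2
for the two light quarks. In the $DN$ channel the new quark joins two
identical quarks, which gives $3!/\sqrt{3!\,2!}=\sqrt3$. The spin-flavor
overlap of the proton with a $u$ quark and an $S=I=0$ pair is $1/\sqrt2$.
Hence
\begin{equation}
\Gamma(B\pi)=\frac f3\,\Phi\;\overline{|\langle\bs_1\cdot\bV\rangle|^2},
\qquad
\Gamma(D^0p)=\frac14\,\Phi\;\overline{|\langle\bs_3\cdot\bV\rangle|^2},
\qquad \Phi=\pi\gamma^2\frac{qE_BE_C}{M_A}.
\label{widths}
\end{equation}
The first width is summed over charges, with $f=3,1,2$ for
$\Lambda_c\to\Sigma_c$, $\Sigma_c\to\Lambda_c$ and $\Sigma_c\to\Sigma_c$
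transitions.

The second width refers to the $S=0$ part of a $\Lambda_c$ state. Quarks 1
and 2 are spectators in this decay. The nucleon has a symmetric
spin-flavor function, so an isoscalar pair inside it has $S=0$ and
$l_\rho=0$. Thus components with $S=1$ or $l_\rho\ne0$ do not decay to
$DN$, whatever their radial functions. Selection rules of this kind were
used in Ref.~\cite{zhong}. Among the five coefficients of
Table~\ref{states}, only $x$ contributes to $D^0p$.

\section{The strong decay amplitudes\label{decays}}

\subsection{The orbital part}

The integral (\ref{V}) is done in Appendix~A. For every initial state the
result is
\begin{equation}
\bV=G_0\Big(c\,\bq+\sum_iv_i\nabla_i\Big)
\exp\Big(\frac12\sum_{i,i'}K_{ii'}\nabla_i\cdot\nabla_{i'}\Big)
\mathcal P(\bw_\rho,\bw_\lambda)\Big|_{\bw_i=u_i\bq},
\label{master}
\end{equation}
where $\nabla_i=\partial/\partial\bw_i$. The exponential series terminates
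because $\mathcal P$ is a polynomial. The constants $c,u_i,v_i,K_{ii'}$
and the Gaussian form factor $G_0(q)$ are given in Eqs.~(\ref{const}) and
(\ref{G0}). They do not depend on $\mathcal P$, and the oscillator
parameters of $A$ and $B$ may differ.

For the states (\ref{stretched}) the $K$ terms vanish, since $e$ is
traceless. With
$U=u_\rho^{l_\rho}u_\lambda^{l_\lambda}/\sqrt{l_\rho!\,l_\lambda!}$ we get
\begin{equation}
\bV=G_0\Big[cU\,\bq\,(e\cdot\bq^L)
+\sum_iv_i\frac{\partial U}{\partial u_i}\;e\cdot\bq^{L-1}\Big].
\end{equation}
The vector $e\cdot\bq^{L-1}$ is a harmonic polynomial of degree $L-1$. The
vector $\bq\,(e\cdot\bq^L)-\frac{L}{2L+1}q^2\,e\cdot\bq^{L-1}$ is harmonic
of degree $L+1$. These are the two partial waves $\ell=L\mp1$.

Let $A_\ell^2$ be the angular average of the square of the $\ell$-wave
part of $\bV$. The average of $|e\cdot\hat\bq^L|^2$ is
$n_L=L!/(2L+1)!!$. Using $\sum_iu_i\,\partial U/\partial u_i=LU$, we find
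\begin{equation}
A_{L+1}=G_0\sqrt{\frac{(L+1)n_L}{2L+1}}\;cU\,q^{L+1},\qquad
A_{L-1}=G_0\sqrt{n_{L-1}}\sum_i\tilde v_i
\frac{\partial U}{\partial u_i}\;q^{L-1},\qquad
\tilde v_i=v_i+\frac{c\,u_iq^2}{2L+1}.
\label{waves}
\end{equation}
The $\rho\lambda$ state with $L=1$ has
$\mathcal P=e_{ab}a^\dagger_{\rho a}a^\dagger_{\lambda b}$ with $e$
antisymmetric. Equation~(\ref{master}) gives it a single wave,
\begin{equation}
A_1=G_0\,(u_\lambda v_\rho-u_\rho v_\lambda)\,q/\sqrt3 .
\label{Lone}
\end{equation}
Radial excitations are given explicitly in Eq.~(\ref{radial}).

\subsection{The spin part}

The $\ell$-wave part of $\bs_1\cdot\bV$ is a rotationally invariant map
from $L\otimes\frac12$ to $\ell\otimes\frac12$. It therefore conserves
$\mathbf j_1=\bL+\mathbf s_1$. For $\ell=L\pm1$ only $j_1=L\pm\frac12$
contributes. The sum of all squared matrix elements is $2(2L+1)A_\ell^2$,
and it is shared equally among $2j_1+1$ states. The amplitude to a final
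pair of spin $S'$ is thus
\begin{equation}
T_{\ell j}=\sqrt{\frac{2(2L+1)}{2j_1+1}}\;A_\ell\;
C_L(j_1,S,j)\,C_\ell(j_1,S',j),
\label{T}
\end{equation}
up to a phase independent of $S$. Here
$C_L(j_1,S,j)=\langle(Ls_1)j_1,s_2;j|L,(s_1s_2)S;j\rangle$.

For $j=L\pm1$ there is only one state, with $j_1=L\pm\frac12$, so
$|C_L|=1$. For $j=L$ we use the eigenvalues $L$ and $-(L+1)$ of
$\bs_1\cdot\bL$. Its expectation value vanishes for $S=0$, which fixes the
first row below. Equation~(\ref{phase}) then fixes the second:
\begin{equation}
\begin{array}{c|cc}
\sqrt{2L+1}\;C_L & j_1=L+\frac12 & j_1=L-\frac12\\ \hline
S=0 & \sqrt{L+1} & \sqrt L\\
S=1 & \sqrt L & -\sqrt{L+1}
\end{array}
\label{C}
\end{equation}
Relative to $S=0$, the $S=1$ state has a factor $\sqrt{L/(L+1)}$ in the
upper wave and $-\sqrt{(L+1)/L}$ in the lower wave. Because these signs
differ, one admixture can remove the lower wave and enhance the upper one.

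For $\ell=L$ the Wigner--Eckart theorem makes the operator equal to
$A_L\,\bs_1\cdot\bL/\sqrt{L(L+1)}$, up to a phase. For $L=S=1$ and $j=2$
this is $A_1/\sqrt2$.

Finally, the charm spin is a spectator in pion emission. For a final
baryon of spin $J'$ it multiplies $T_{\ell j}$, up to a phase, by the
orthogonal recoupling matrix \cite{IW}
\begin{equation}
\sqrt{(2j+1)(2J'+1)}
\begin{Bmatrix}\ell&S'&j\\ \frac12&J&J'\end{Bmatrix}.
\label{HQ}
\end{equation}
In the $DN$ channel the counting that led to Eq.~(\ref{T}) applies to the
charm spin. The average in Eq.~(\ref{widths}) is then
$2(2L+1)A_{L\pm1}^2/(2J+1)$ for $J=L\pm\frac12$.

\subsection{The general D-wave state with $J^P=\frac52^+$}

Let $q$ and $q_*$ be the momenta in $\Sigma_c\pi$ and $\Sigma_c^*\pi$.
Define
\begin{equation}
r=\frac{u_\rho}{u_\lambda},\qquad
s=\frac{\tilde v_\rho}{\tilde v_\lambda},\qquad
\xi=\sqrt{\frac23}\,\frac{5\,\tilde v_\lambda}{|c|\,u_\lambda q_*^2},
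\label{rs}
\end{equation}
with $\tilde v_i$ taken at $L=2$ and $q_*$. Thus $\xi=|A_1/A_3|$ for the
$\lambda\lambda$ state.

By Eq.~(\ref{waves}), the $L=2$ orbital amplitudes of the
$\lambda\lambda$, $\rho\lambda$ and $\rho\rho$ states are in the
proportion $1:\sqrt2\,r:r^2$ in the F wave. In the P wave the proportion
is $1:(r+s)/\sqrt2:rs$. For $j=3$, Eq.~(\ref{T}) gives the spin factor
$\sqrt{5/3}\sqrt{4/7}$. In units of the corresponding $\lambda\lambda$
amplitude, the F waves with $j=2,3$ and the P wave are therefore
\begin{align}
F_2&=x+r^2z+\frac{2}{\sqrt3}\,r\,y,\qquad
F_3=\sqrt{\frac{40}{21}}\;r\,y_3,\label{F}\\
P&=x+rs\,z-\frac{\sqrt3}{2}(r+s)\,y+\frac12(s-r)\,y_1 .\label{P}
\end{align}

For $J=\frac52$, $\ell=3$ and $j=2$, the squares of (\ref{HQ}) are
$\frac59$ for $\Sigma_c$ and $\frac49$ for $\Sigma_c^*$. Orthogonality
fixes the entries for $j=3$. The P wave leads only to $\Sigma_c^*$. We
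absorb the remaining phases in $y_1$ and $y_3$ and obtain
\begin{align}
\Gamma(\Sigma_c\pi)&=\Gamma_0|F|^2,\qquad F=F_2+\frac2{\sqrt5}F_3,
\nonumber\\
\Gamma(\Sigma_c^*\pi)&=\kappa\,\Gamma_0
\Big[\Big|\frac2{\sqrt5}F_2-F_3\Big|^2+\frac95\,\xi^2|P|^2\Big],
\label{three}\\
\Gamma(D^0p)&=\Gamma_D|x|^2 .\nonumber
\end{align}
With $Q=\Phi\,(G_0c\,u_\lambda^2q^3/5)^2$ evaluated in each channel, the
constants are
\begin{equation}
\Gamma_0=\frac59Q_{\Sigma_c\pi},\qquad
\kappa=\frac{Q_{\Sigma_c^*\pi}}{Q_{\Sigma_c\pi}},\qquad
\Gamma_D=\frac5{12}Q_{D^0p}.
\end{equation}
The second ratio of Table~\ref{data} is $\cD=\cD_0|x/F|^2$, where
$\cD_0=3\Gamma_D/(2\Gamma_0)$.

\subsection{Constraints on the mixing}

The observed $D^0p$ and $\Sigma_c\pi$ decays require $x\ne0$ and $F\ne0$.
Equation~(\ref{three}) implies
\begin{equation}
|F|=\sqrt{\cD_0/\cD}\;|x|,\qquad |P|\le\epsilon|F|,\qquad
\epsilon=\frac{\sqrt{5\cR/\kappa}}{3\xi}.
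\label{eps}
\end{equation}
Eliminating $z$ between Eqs.~(\ref{F}) and (\ref{P}) gives the identity
\begin{equation}
\frac srF-P-\Big(\frac sr-1\Big)x
=\frac{7s+3r}{2\sqrt3}\,y-\frac{s-r}{2}\,y_1+\sqrt{\frac{32}{21}}\,s\,y_3 .
\label{identity}
\end{equation}
Its right side contains only the $S=1$ components. Suppose that
$s\ge r>0$, as holds for all parameters used below. We apply the triangle
inequality on the left and the Cauchy--Schwarz inequality on the right.
Whenever the square bracket below is positive, every superposition obeys
\begin{equation}
\frac{W}{|x|^2}\ \ge\
\frac{\Big[\big(\frac sr-\epsilon\big)\sqrt{\cD_0/\cD}
-\big(\frac sr-1\big)\Big]^2}
{\frac1{12}(7s+3r)^2+\frac14(s-r)^2+\frac{32}{21}s^2}.
\label{bound}
\end{equation}

If $j$ is conserved, then $x\neq0$ forces $y_3=0$, and
\begin{equation}
\cR=\frac\kappa5\Big(4+9\xi^2\Big|\frac PF\Big|^2\Big).
\label{RHQ}
\end{equation}
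We may then use $\epsilon=\sqrt{5\cR/\kappa-4}/(3\xi)$ and drop the last
term of the denominator in (\ref{bound}). In this form the bound is sharp.
To attain it, take $F=\sqrt{\cD_0/\cD}\,x$ and $P=\epsilon F$. Solve
(\ref{identity}) with $(y,y_1)$ proportional to their coefficients there,
and obtain $z$ from Eq.~(\ref{F}).

Three special cases are of interest.

(i) Spin-independent forces conserve $S$. A state with $S=1$ has no $D^0p$
decay. A state with $S=0$ and $x\ne0$ makes the right side of
(\ref{identity}) vanish, so for $s>r$ and $\epsilon<s/r$
\begin{equation}
\cD\ge\cD_0\Big(\frac{s-r\epsilon}{s-r}\Big)^2 .
\label{spinzero}
\end{equation}

(ii) The mixture of Ref.~\cite{cheng} contains only $x$ and $y_3$. It has
$P=x$, and Eq.~(\ref{eps}) gives, at every mixing angle,
\begin{equation}
\cD\le\cD_0\,\epsilon^2 .
\label{CC}
\end{equation}

(iii) For $x=\cos\theta$ and $y=\sin\theta$ the P wave vanishes at
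\begin{equation}
\tan\theta_0=\frac{2}{\sqrt3\,(r+s)},\qquad\text{where}\qquad
\cR=\frac{4\kappa}5,\quad
\cD=\cD_0\Big[1+\frac{4r}{3(r+s)}\Big]^{-2}.
\label{theta}
\end{equation}
The mechanism resembles the removal of the S wave from the $j=\frac32$
axial charmed meson \cite{rosner,IW}. Here, however, it involves the spin
of only one of the two light quarks, and no symmetry enforces it.

\section{Numerical results\label{numerical}}

All numbers below follow by substitution in the closed formulas. We keep
$\gamma=13.4$, $R=2.1$ GeV$^{-1}$ for the pion and $R=2.3$ GeV$^{-1}$ for
the $D$ meson from Ref.~\cite{chen}. The momenta in the $\Sigma_c\pi$,
$\Sigma_c^*\pi$ and $D^0p$ channels are $0.374$, $0.314$ and $0.316$ GeV.
Isospin splittings are neglected in the pionic channels.

We first check the formulas against published calculations. For
$\alpha_\rho=\alpha_\lambda$ and equal-mass Jacobi momenta, $u$ and $v$
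are both parallel to $g$, so $r=s=\sqrt3$. With
$\alpha_\rho=\alpha_\lambda=0.6$ GeV the $\lambda\lambda$ state has
$\Gamma(\Sigma_c\pi)=0.067$ MeV and $\Gamma(\Sigma_c^*\pi)=5.4$ MeV.
Reference~\cite{chen} gives $0.06$ and $5.34$ MeV. For the $\frac32^+$
states $\Lambda_{c2}$, $\hat\Lambda_{c2}$, $\check\Lambda^2_{c2}$,
$\check\Lambda^2_{c1}$ and $\check\Lambda^1_{c2}$ we find $\Sigma_c\pi$
widths in the proportion $1:9:9:1:0$. This agrees with Table VIII of
Ref.~\cite{guo}. We do not recover the D-wave entries of Ref.~\cite{chen}
with $l_\rho\neq0$. Its $D^0p$ entries also conflict with the spectator
rule of Sec.~\ref{model}.

For the physical case we take $m=0.33$ GeV and $M=1.48$ GeV \cite{yao}. A
common spring constant gives
$\alpha_\lambda=[3M/(2m+M)]^{1/4}\alpha_\rho=1.20\,\alpha_\rho$ for the
charmed baryons. Both nucleon parameters then equal $\alpha_\rho$.
Table~\ref{par} shows the results for four values of $\alpha_\rho$. The
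measured $\Sigma_c^{*++}$ width of $14.8$ MeV \cite{PDG} selects
$\alpha_\rho\simeq0.45$ GeV, which we use as the central value.

\begin{table}[htb]
\caption{Constants, bounds and solutions. Widths are in MeV. The second
block uses $\cR\le0.36$ and $\cD\le0.90$. The coefficients $x,y,z$ solve
$P=0$ and $\cD=0.75$ with $y_1=y_3=0$.\label{par}}
\begin{tabular}{l||cccc}\hline
$\alpha_\rho$ (GeV) & 0.30 & 0.40 & 0.45 & 0.50\\ \hline\hline
$\Gamma(\Sigma_c^*\to\Lambda_c\pi)$ & 21.1 & 16.8 & 14.4 & 12.2\\
$r$ & 1.010 & 1.015 & 1.017 & 1.020\\
$s$ & 1.558 & 1.507 & 1.495 & 1.487\\
$\xi$ & 3.09 & 5.49 & 6.75 & 8.01\\
$\kappa$ & 0.325 & 0.294 & 0.286 & 0.281\\
$\Gamma_0$ & 5.94 & 2.03 & 1.20 & 0.716\\
$\cD_0$ & 2.90 & 2.60 & 2.55 & 2.51\\ \hline
Largest $\epsilon$, Eq.~(\ref{eps}) & 0.254 & 0.150 & 0.124 & 0.105\\
Lower bound on $W/|x|^2$ & 0.157 & 0.168 & 0.172 & 0.175\\
The same with $j$ conserved & 0.24 & 0.23 & 0.23 & 0.23\\
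Lower bound (\ref{spinzero}) on $\cD$ & 16.3 & 19.7 & 20.9 & 21.9\\
Upper bound (\ref{CC}) on $\cD$ & 0.19 & 0.06 & 0.04 & 0.03\\ \hline
$\theta_0$ & $24.2^\circ$ & $24.6^\circ$ & $24.7^\circ$ & $24.7^\circ$\\
$x$ & 0.83 & 0.85 & 0.86 & 0.86\\
$y$ & 0.52 & 0.50 & 0.49 & 0.49\\
$z$ & 0.20 & 0.15 & 0.14 & 0.13\\
Sum of two-body widths & 34 & 11 & 6.3 & 3.7\\ \hline
\end{tabular}
\end{table}

At two standard deviations the data give $\cR\le0.36$ and
$0.60\le\cD\le0.90$. With this limit on $\cR$, a state of definite $S$ has
either no $D^0p$ decay or $\cD>16$. This excludes all five pure states and
all spin-independent mixtures. The mixture of Ref.~\cite{cheng} has
$\cD<0.2$ and is excluded as well. In every column, the general
superposition must satisfy
\begin{equation}
W\ge0.15\,|x|^2,\qquad\text{and}\qquad W\ge0.23\,|x|^2
\quad\text{if $j$ is conserved.}
\end{equation}

\begin{table}[htb]
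\caption{Widths of $\Lambda_c(2880)^+$ in MeV for $\alpha_\rho=0.45$ GeV.
The sum includes $\Gamma(D^+n)=0.76\,\Gamma(D^0p)$. The experimental entry
in that column is the total width.\label{result}}
\begin{tabular}{c||cccc|cc}\hline
Assignment & $\Sigma_c\pi$ & $\Sigma_c^*\pi$ & $D^0p$ & Sum
& $\cR$ & $\cD$\\ \hline\hline
$\Lambda_{c2}$ & 1.20 & 28 & 2.03 & 33 & 24 & 2.55\\
$\hat\Lambda_{c2}$ & 1.28 & 65 & 0 & 67 & 51 & 0\\
$\check\Lambda^2_{c2}$ & 1.65 & 133 & 0 & 135 & 81 & 0\\
$\check\Lambda^1_{c2}$ & 0 & 1.6 & 0 & 1.6 & -- & --\\
$\check\Lambda^2_{c3}$ & 1.89 & 0.68 & 0 & 2.6 & 0.36 & 0\\ \hline
Two states, $\theta=\theta_0$ & 2.34 & 0.54 & 1.68 & 5.8 & 0.23 & 1.07\\
Eq.~(\ref{solution}) & 3.00 & 0.69 & 1.50 & 6.3 & 0.23 & 0.75\\ \hline
Experiment & & & & $5.6^{+0.8}_{-0.6}$ & $0.225\pm0.067$
& $0.75\pm0.08$\\ \hline
\end{tabular}
\end{table}

Table~\ref{result} shows the effect of the single angle $\theta_0$. It
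lowers $\cR$ from 24 to $0.23$ and the summed width from 33 to $5.8$ MeV.
It also lowers $\cD$ from $2.55$ to $1.07$, which is still about $40\%$
too high. The limit on $\cR$ holds for
$22^\circ\lesssim\theta\lesssim27^\circ$.

A small $\rho\rho$ component removes the remaining difference. Put
$y_1=y_3=P=0$ and $\phi=F/x=\sqrt{\cD_0/\cD}$.
Equations~(\ref{identity}) and (\ref{F}) give
\begin{equation}
\frac yx=\frac{2\sqrt3}{7s+3r}\Big[1+\frac sr(\phi-1)\Big],\qquad
\frac zx=\frac{\phi-1}{r^2}-\frac{2}{\sqrt3\,r}\,\frac yx .
\end{equation}
For $\cD=0.75$ and the central $\alpha_\rho$ this is
\begin{equation}
|\Lambda_c(2880)^+\rangle=0.859\,|\Lambda_{c2}\rangle
+0.493\,|\check\Lambda^2_{c2}\rangle+0.141\,|\hat\Lambda_{c2}\rangle .
\label{solution}
\end{equation}
The coefficients change little across Table~\ref{par}, although the
absolute widths change by a factor of nine.

The solution is not unique. The choice $\phi<0$ gives a mostly $\rho\rho$
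state, which should be much heavier. The data also leave room for $y_1$,
whose coefficient in Eq.~(\ref{P}) is small, and for $y_3$. The bound
(\ref{bound}) covers all of these possibilities.

\section{Discussion and conclusion\label{discussion}}

The two independent coefficients in Eq.~(\ref{solution}) were chosen to
fit two ratios. The absolute width is an independent check, since $\gamma$
and $\alpha_\rho$ were fixed elsewhere. It is only a rough check, because
the measured width also contains nonresonant $\Lambda_c\pi\pi$ decays.

We have not derived the mixing from a fit to the spectrum. One possible
source is the antisymmetric spin-orbit force on the light quarks
\cite{IK}, which conserves $j$ and survives as $M\to\infty$. For the
Thomas precession term $H_T$ of a scalar oscillator potential, Appendix~C
gives
\begin{equation}
\langle\check\Lambda^2_{c2}|H_T|\Lambda_{c2}\rangle
=\langle\check\Lambda^2_{c2}|H_T|\hat\Lambda_{c2}\rangle
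=-\frac{\alpha_\rho^4}{8m^3}
\Big(\frac{\alpha_\lambda}{\alpha_\rho}
+\frac{\alpha_\rho}{\alpha_\lambda}\Big)\simeq-0.3\ {\rm GeV}.
\label{thomas}
\end{equation}
This is comparable to the $0.2$ GeV spacing of the oscillator levels. If
only these three states and these off-diagonal elements are kept, the
lowest eigenvector has three components of equal sign, as in
Eq.~(\ref{solution}). This is a plausibility argument only. It omits gluon
exchange, the coupling to $\check\Lambda^1_{c2}$ and higher relativistic
terms.

The $\frac32^+$ member of the doublet offers a test, because it reaches
$\Sigma_c\pi$ only in the P wave. If it is $\Lambda_c(2860)^+$
\cite{lhcb17}, this partial width falls from 31 MeV without mixing to
about $0.5$ MeV or less. The $\Sigma_c^*\pi$ decay survives in the F wave.
Similarly, LHCb sees $\Lambda_b(6146)^0$ mainly in $\Sigma_b^*\pi$, and
$\Lambda_b(6152)^0$ in both $\Sigma_b\pi$ and $\Sigma_b^*\pi$
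\cite{lhcb19}. Unmixed calculations explain this by placing the
$\frac52^+$ state below the $\frac32^+$ state \cite{wang}. A small $P$
gives the same pattern with the normal ordering. These tests probe the
absence of the P wave. A test of the mixing itself is that the higher
$j=2$ states must share the remaining fraction $1-|x|^2\simeq0.26$ of the
squared $DN$ coupling.

Our conclusions hold for the nonrelativistic $^3P_0$ vertex, initial
states in the shell $N=2$, and unmixed final baryons. Relativistic
corrections \cite{arifi} are not included, so the coefficients should be
read as effective ones. One discrepancy remains. The $DN$ width of
$\Lambda_c(2860)^+$ comes out near $0.18$ GeV, or $0.24$ GeV without
mixing, while its measured total width is about $0.07$ GeV \cite{lhcb17}.
Thus $\cD_0$ may be too large by a factor of a few, which would weaken the
numerical bound on $W$. By Eq.~(\ref{spinzero}), however, $W=0$ would
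require $\cD_0$ to be too large by a factor of at least 18.

In summary, Eq.~(\ref{master}) gives the orbital decay amplitude of every
oscillator state in the channels considered. Applied to all D-wave
superpositions, it rules out the $\check\Lambda^2_{c3}$ assignment of
$\Lambda_c(2880)^+$ within the model and requires both $S=0$ and $S=1$
components. A mostly $\lambda\lambda$ state with $j=2$ and about one
quarter of spin-1 probability reproduces both measured ratios.

\section*{Appendix}

\subsection*{A. The momentum space integration}

Let $\Delta_A={\rm diag}(\alpha_\rho^{-2},\alpha_\lambda^{-2})$ for the
initial baryon, and define $\Delta_B$ likewise for the final one. The
state $\exp(\sum_i\bt_i\cdot\ba_i^\dagger)|0\rangle$ has the wave function
\begin{equation}
\prod_i(\pi\alpha_i^2)^{-3/4}\exp\Big(-\frac{p_i^2}{2\alpha_i^2}
+\frac{\sqrt2\,\bt_i\cdot\bp_i}{\alpha_i}-\frac{t_i^2}{2}\Big).
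\end{equation}
Insert it in Eq.~(\ref{V}) and define
\begin{equation}
\Omega=\Delta_A+\Delta_B+R^2gg^T,\qquad d=\Delta_Bh+\mu R^2g .
\end{equation}
The integrand is $\bk-\bq$ times a Gaussian with quadratic form $\Omega$
and center $\Omega^{-1}(d\,\bq+\sqrt2\,\Delta_A^{1/2}\bt)$. The integral is
therefore
\begin{equation}
G_0\Big(c\,\bq+\sum_iv_i\bt_i\Big)
\exp\Big(\sum_iu_i\,\bt_i\cdot\bq
+\frac12\sum_{i,i'}K_{ii'}\,\bt_i\cdot\bt_{i'}\Big),
\label{gen}
\end{equation}
where
\begin{gather}
c=g^T\Omega^{-1}d-1,\quad u=\sqrt2\,\Delta_A^{1/2}\Omega^{-1}d,\quad
v=\sqrt2\,\Delta_A^{1/2}\Omega^{-1}g,\quad
K=2\Delta_A^{1/2}\Omega^{-1}\Delta_A^{1/2}-1,\label{const}\\
G_0=\Big(\frac{R^2}{\pi}\Big)^{3/4}
\Big[\frac{4\sqrt{\det\Delta_A\det\Delta_B}}{\det\Omega}\Big]^{3/2}
e^{-\nu q^2},\qquad 2\nu=h^T\Delta_Bh+\mu^2R^2-d^T\Omega^{-1}d .\label{G0}
\end{gather}
The amplitude of $\mathcal P(\ba^\dagger)|0\rangle$ is obtained by
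applying $\mathcal P(\partial/\partial\bt)$ to (\ref{gen}) at $\bt=0$.
Each factor $\bt_i$ in front of $\exp(\sum_i\bt_i\cdot\bw_i)$ may be
replaced by $\nabla_i$. This proves Eq.~(\ref{master}).

For a radial excitation of one mode we drop the mode index and put
$\mathcal P=\mathcal N(w^2)^n\,e\cdot\bw^l$. The identity
$\nabla^2[(w^2)^k\,e\cdot\bw^l]=2k(2k+2l+1)(w^2)^{k-1}\,e\cdot\bw^l$ gives
$\mathcal N^{-2}=2^nn!\,l!\,(2l+2n+1)!!/(2l+1)!!$ and
\begin{align}
\bV&=G_0\,\mathcal N\big[u^l(cH+2uvH')\,\bq\,(e\cdot\bq^l)
+l\,v\,u^{l-1}H\;e\cdot\bq^{l-1}\big],\label{radial}\\
H(X)&=\sum_{k=0}^n\binom nk\frac{(2l+2n+1)!!}{(2l+2k+1)!!}\,K^{n-k}X^k,
\qquad X=u^2q^2 .\nonumber
\end{align}
In particular the $2S$ amplitude is
$G_0\,\bq\,[c(u^2q^2+3K)+2uv]/\sqrt6$. Its zero locates the node to which
radial widths are sensitive \cite{chen}.

\subsection*{B. The constants used in the tables}

For pion emission with $\Delta_A=\Delta_B$, put $\zeta=m/(2m+M)$ and
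$\eta=R^2(3\alpha_\rho^2+\alpha_\lambda^2)/12$. Since $g^Th=1-\zeta$,
Eqs.~(\ref{const}) and (\ref{G0}) become
\begin{gather}
v_i=\frac{\alpha_ig_i}{\sqrt2\,(1+\eta)},\qquad
u_i=\frac{h_i}{\sqrt2\,\alpha_i}+\frac{R^2\zeta}{2}v_i,\qquad
c=-\frac12-\frac{\zeta}{2(1+\eta)},\\
G_0=\frac{(R^2/\pi)^{3/4}}{(1+\eta)^{3/2}}\,e^{-\nu q^2},\qquad
\nu=\sum_i\frac{h_i^2}{4\alpha_i^2}+\frac{R^2\zeta^2}{8(1+\eta)} .
\end{gather}
At $\alpha_\rho=0.45$ GeV, in GeV units, $u=(1.169,1.149)$,
$v=(0.1691,0.1172)$ and $c=-0.558$. In the $\Sigma_c\pi$ channel
$G_0^2=0.499$ and $\Phi=72.6$.

For $DN$, put $\omega=\alpha_\lambda^{-2}+\alpha_\rho^{-2}+2R^2/3$ and
$\delta=\alpha_\rho^{-2}+\mu R^2$. Then $u_\rho=v_\rho=0$ and
\begin{gather}
v_\lambda=-\frac{2}{\sqrt3\,\alpha_\lambda\omega},\qquad
u_\lambda=\delta\,v_\lambda,\qquad c=\frac{2\delta}{3\omega}-1,\\
G_0=\Big(\frac{R^2}{\pi}\Big)^{3/4}
\Big(\frac{2}{\alpha_\rho\alpha_\lambda\omega}\Big)^{3/2}e^{-\nu q^2},
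\qquad
2\nu=\frac{2}{3\alpha_\rho^2}+\mu^2R^2-\frac{2\delta^2}{3\omega}.
\end{gather}
At the same $\alpha_\rho$, the $D^0p$ channel has $u_\lambda=-1.665$,
$c=-0.481$, $G_0^2=0.592$ and $\Phi=116.0$.

\subsection*{C. The spin-orbit matrix element}

Let $\boldsymbol\rho=(\mathbf r_1-\mathbf r_2)/\sqrt2$ and
$\boldsymbol\lambda=(\mathbf r_1+\mathbf r_2-2\mathbf r_3)/\sqrt6$. The
oscillator potential is
$\mathcal V=\alpha_\rho^4(\rho^2+\lambda^2)/(2m)$, and
\begin{equation}
H_T=-\frac1{2m^2}\sum_{n=1,2}\mathbf s_n\cdot
\Big(\frac{\partial\mathcal V}{\partial\mathbf r_n}\times\bp_n\Big).
\end{equation}
In the rest frame $\bp_{1,2}=\pm\bp_\rho/\sqrt2+\bp_\lambda/\sqrt6$, so the
part of $H_T$ that changes $S$ is
\begin{equation}
-\frac{\alpha_\rho^4}{4\sqrt3\,m^3}\,(\mathbf s_1-\mathbf s_2)\cdot
(\boldsymbol\rho\times\bp_\lambda+\boldsymbol\lambda\times\bp_\rho).
\end{equation}
Within one shell the orbital factor equals
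$\frac12(\alpha_\lambda/\alpha_\rho+\alpha_\rho/\alpha_\lambda)\mathbf X$,
where
$\mathbf X=-i(\ba_\rho^\dagger\times\ba_\lambda
+\ba_\lambda^\dagger\times\ba_\rho)$. This operator rotates one quantum
and moves it to the other mode. By Eq.~(\ref{stretched}) it acts as
$\bL/\sqrt2$ from the $\lambda\lambda$ or $\rho\rho$ state to the
$\rho\lambda$ state with $L=2$. On a spin singlet
$\mathbf s_1-\mathbf s_2=\bs_1$. With Eq.~(\ref{phase}), the matrix element
of $(\mathbf s_1-\mathbf s_2)\cdot\mathbf X$ is $\sqrt6/\sqrt2=\sqrt3$,
which gives Eq.~(\ref{thomas}).

\end{document}
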